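\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\def\sA{\mathsf{A}}
\def\sG{\mathsf{G}}
\def\sL{\mathsf{L}}
\def\sS{\mathsf{S}}
\def\sT{\mathsf{T}}
\def\fA{\mathfrak{A}}
\def\fB{\mathfrak{B}}
\def\add{\operatorname{\mathsf{add}}}
\def\mod{\operatorname{\mathsf{mod}}}
\def\prj{\operatorname{\mathsf{prj}}}
\def\thick{\operatorname{\mathsf{thick}}}
\def\Conn{\operatorname{\mathsf{Conn}}}
\def\Kb{\mathsf{K}^{\mathrm b}}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Image}{Im}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\len}{length}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
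\newtheorem{Example}[Lemma]{Example}

\begin{document}
\setlength{\parindent}{0pt}
\setlength{\parskip}{7pt}

\title[Two-term silting without Hom-finiteness]{Two-term silting objects and $\tau$-tilting modules without Hom-finiteness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a Hom-finite Krull--Schmidt triangulated category with a silting object $s$, two-term silting objects can be recognised among presilting objects by counting summands. We show that this fails without Hom-finiteness, even if $\End(s)$ is a hereditary artinian ring. Our main result is that the criterion becomes true again if the count is replaced by the rank of the summands in the Grothendieck group, whenever $\End(s)$ is left perfect, right perfect, or complete with respect to its radical. No base ring is needed. We also extend the counting criterion to algebras which are module-finite modulo a T-nilpotent ideal. These results generalise work by Iyama, J{\o}rgensen, and Yang, and by Fei, Haerizadeh, and Yurikusa.
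\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

Let $\sT$ be an essentially small Krull--Schmidt triangulated category with a silting object $s$, and put $\sS=\add s$ and $E=\End_{\sT}(s)$. Write $\#u$ for the number of non-isomorphic indecomposable summands of an object $u$, and $\rk u$ for the rank of the subgroup of $K_0(\sT)$ which their classes generate. This paper compares three properties of a presilting object $u\in\sS*\Sigma\sS$.
\begin{itemize}
\item $u$ is silting.
\smallskip
\item $\rk u=\#s$.
\smallskip
\item $\#u=\#s$.
\end{itemize}
The first implies the other two by \cite[thm.\ 2.27]{AI}. If $\sT$ is Hom-finite over a commutative ring, then all three are equivalent. This is how Iyama, J{\o}rgensen, and Yang obtain their bijection between two-term silting objects and support $\tau$-tilting $E$-modules \cite[thms.\ 0.2 and 4.6]{IJY}, which extends \cite[thm.\ 3.2]{AIR}.

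Their argument rests on Bongartz completion, which need not exist without Hom-finiteness. The closest later result is due to Fei, Haerizadeh, and Yurikusa \cite[thm.\ 1.2]{FHY}. They prove the counting criterion for quotients by closed ideals of complete path algebras of finite quivers over an algebraically closed field. In other directions, the bijection has been extended to Hom-finite extriangulated categories \cite{PZ} and, with non-numerical definitions on the module side, to longer complexes \cite{WZ,Z}.

Our main result needs neither a base ring nor a finite generation hypothesis. The ring $E$ is called \emph{complete} if $E\cong\varprojlim E/(\rad E)^m$. Modules of \emph{full rank} are defined like support $\tau$-tilting modules, with the rank of the $g$-vectors in place of their number; see Definition \ref{def:rank}.

\begin{Theorem}[=Theorems \ref{thm:perfect} and \ref{thm:complete}, with Lemma \ref{lem:translate}]
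\label{thm:A}
Assume that $E$ is left perfect, right perfect, or complete. Then a presilting object $u\in\sS*\Sigma\sS$ is silting if and only if $\rk u=\#s$. The functor $\sT(s,-)$ gives a bijection between the isomorphism classes of the following objects.
\begin{itemize}
\item[(i)] Basic silting objects in $\sS*\Sigma\sS$.
\smallskip
\item[(ii)] Basic $\tau$-rigid $E$-modules of full rank.
\end{itemize}
\end{Theorem}

This covers all left or right artinian rings and all complete semilocal rings, with arbitrary residue division rings. The next result says when the original count can be kept.

\begin{Theorem}[=Theorem \ref{thm:count}, with Lemma \ref{lem:translate}]
\label{thm:B}
Assume that $E$ is an algebra over a commutative ring $k$ and satisfies one of the following conditions.
\begin{itemize}
\item[(a)] $E/I$ is a finitely generated $k$-module for some left or right T-nilpotent ideal $I$.
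\smallskip
\item[(b)] $E$ is complete and $E/(\rad E)^2$ has finite length over $k$.
\end{itemize}
Then $\rk u=\#u$ for each presilting object $u\in\sS*\Sigma\sS$, and $\sT(s,-)$ gives a bijection, on isomorphism classes, from basic silting objects in $\sS*\Sigma\sS$ to basic support $\tau$-tilting $E$-modules.
\end{Theorem}

Case (a) with $I=0$ is the bijection of \cite[thm.\ 4.6]{IJY}, and case (b) contains \cite[thm.\ 1.2]{FHY}. One would like this bijection to hold with no hypothesis on $E$, but it does not.

\begin{Theorem}[=Examples \ref{ex:artinian} and \ref{ex:nil}]
\label{thm:C}
For each of the following types there is a ring $E$ such that $\Kb(\prj E)$ is Krull--Schmidt and some basic support $\tau$-tilting module does not come from a two-term silting complex.
\begin{itemize}
\item[(i)] $E$ is hereditary and artinian on both sides, with two simple modules. Here $\#u$ is even unbounded on two-term presilting complexes.
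\smallskip
\item[(ii)] $E$ is an $\mathbb F_2$-algebra with locally nilpotent radical and $E/\rad E\cong\mathbb F_2\times\mathbb F_2$.
\end{itemize}
\end{Theorem}

Thus $\rk$ cannot be replaced by $\#$ in Theorem \ref{thm:A}. In Theorem \ref{thm:B}(a), the finiteness of $E/I$ cannot be dropped, and T-nilpotence cannot be weakened to local nilpotence. We do not know whether Theorem \ref{thm:A} holds for every Krull--Schmidt category $\sT$.

The proof of Theorem \ref{thm:A} uses the reduction method for matrix problems of Drozd \cite{D}, in the language of bimodule problems \cite{CB}. Without a base field there is no Euler form to control the reduction, and two arguments take its place. Section \ref{sec:two} derives the finiteness needed to reduce an edge from an inequality of slopes. Section \ref{sec:red} rules out loops by means of a Grothendieck group over a polynomial ring.

\section{Basic definitions}

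Modules are right modules unless we say otherwise. We write $\mod E$ and $\prj E$ for the finitely presented and the finitely generated projective $E$-modules. An object $u$ of a triangulated category is \emph{presilting} if $\Hom(u,\Sigma^{\geq1}u)=0$, and \emph{silting} if moreover $\thick u$ is the whole category. In a Krull--Schmidt triangulated category, the classes of the non-isomorphic indecomposable summands of a silting object form a basis of $K_0$ \cite[thm.\ 2.27]{AI}.

\begin{Definition}
An ideal $I$ is \emph{left T-nilpotent} if for each sequence $a_1,a_2,\dots$ in $I$ some product $a_1a_2\cdots a_m$ is zero. A ring is \emph{left perfect} if it is semisimple modulo its radical and its radical is left T-nilpotent. The right-hand notions are obtained by passing to the opposite ring.
\end{Definition}

If $I$ is left T-nilpotent, then $IX\neq X$ for each non-zero left module $X$ \cite[lem.\ 28.3]{AF}. By K\"onig's lemma, the definition remains valid for sequences of finite subsets of $I$. Hence $I$ is locally nilpotent, and left T-nilpotence passes to matrix rings and to central extensions of scalars.

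\begin{Lemma}[First]
\label{lem:First}
Let $B$ be the kernel of a derivation from a left perfect ring $A$ to an $A$-bimodule. Then $B$ is left perfect and $(\rad B)^m\subseteq\rad A$ for some $m$.
\end{Lemma}

\begin{proof}
By \cite[thm.\ 4.6]{F}, this holds for the invariants in $A$ of any set of endomorphisms of a ring containing $A$. For a derivation $\delta:A\to\Omega$, use the automorphism $(a,\omega)\mapsto(a,\omega+\delta a)$ of the trivial extension $A\ltimes\Omega$.
\end{proof}

The lemma applies to rings of chain endomorphisms, so $\Kb(\prj E)$ is Krull--Schmidt if $E$ is left perfect.

Let $E$ be semiperfect with $n$ simple modules. A \emph{two-term complex} $u=(f:Q_1\to Q_0)$ has $Q_i\in\prj E$ in degree $-i$. Its class is $[Q_0]-[Q_1]\in K_0(\prj E)$. It is presilting if and only if
\begin{equation}
\label{eq:rigid}
\Hom_E(Q_1,Q_0)=\End_E(Q_0)f+f\End_E(Q_1).
\end{equation}
This condition passes to factor rings of $E$. We call $u$ \emph{minimal} if $f$ is a radical morphism. Each two-term complex is homotopy equivalent to a minimal one, and homotopy equivalences between minimal complexes are isomorphisms. If $u$ is minimal and presilting, then \eqref{eq:rigid} shows that $Q_0$ and $Q_1$ have no common indecomposable summand. The duality $u\mapsto\Sigma\Hom_E(u,E)$ lets us exchange $E$ and $E^{\mathrm{op}}$ in statements about two-term presilting and silting complexes.

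\begin{Definition}
\label{def:rank}
Assume that $\mod E$ is Krull--Schmidt. Let $M\in\mod E$ have minimal presentation $\pi:P_1\to P_0$, and put $g(M)=[P_0]-[P_1]$.
\begin{itemize}
\item[(i)] $M$ is \emph{$\tau$-rigid} if $\Hom_E(\pi,M)$ is surjective.
\smallskip
\item[(ii)] A $\tau$-rigid module $M$ is \emph{support $\tau$-tilting} if $Me=0$ and $\#M+\#(eE)=n$ for some idempotent $e\in E$.
\smallskip
\item[(iii)] A $\tau$-rigid module $M$ has \emph{full rank} if $Me=0$ for some idempotent $e$ such that the vectors $g(M')$, for $M'$ a summand of $M\oplus eE$, span $K_0(\prj E)\otimes\mathbb Q$.
\end{itemize}
\end{Definition}

Parts (i) and (ii) agree with \cite[def.\ 1.5]{IJY}, since $E/EeE$ has $n-\#(eE)$ simple modules. The next lemma reduces the theorems of the introduction to statements about complexes.

\begin{Lemma}
\label{lem:translate}
Let $\sT$, $s$, $\sS$, $E$ be as in the introduction, and put $n=\#s$.
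\begin{itemize}
\item[(i)] The category $\mod E$ is Krull--Schmidt. Isomorphism classes in $\sS*\Sigma\sS$ correspond bijectively to homotopy classes of two-term complexes over $E$. The bijection respects direct sums, classes in $K_0$, and the properties of being presilting and silting.
\smallskip
\item[(ii)] If each two-term presilting complex $u$ with $\rk u=n$ is silting, then $\sT(s,-)$ gives the bijection of Theorem \ref{thm:A}.
\smallskip
\item[(iii)] If $\rk u=\#u$ for each two-term presilting complex $u$, then a $\tau$-rigid module has full rank if and only if it is support $\tau$-tilting.
\end{itemize}
\end{Lemma}

\begin{proof}
We use \cite[secs.\ 2 and 3]{IJY}, where Hom-finiteness is not assumed. The category $\sS*\Sigma\sS$ is closed under summands, and $\sT(s,-)$ induces an equivalence $(\sS*\Sigma\sS)/[\Sigma\sS]\simeq\mod E$. So $\mod E$ is Krull--Schmidt, and the objects of $\sS*\Sigma\sS$ are parametrised additively by pairs $(M,P)\in\mod E\times\prj E$. The pair $(M,P)$ gives the cone of the morphism in $\sS$ corresponding to $(\pi,0):P_1\oplus P\to P_0$, and its class is $g(M)-[P]$. Two-term complexes have the same parametrisation, so they too decompose uniquely into indecomposables.

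By \cite[lem.\ 3.2, thms.\ 3.3 and 3.4]{IJY}, in either category the object $(M,P)$ is presilting if and only if $M$ is $\tau$-rigid and $\Hom_E(P,M)=0$. It is silting if and only if $(\add M,\add P)$ is a support $\tau$-tilting pair in the sense of \cite[def.\ 1.3]{IJY}. The latter condition refers only to $\mod E$, and implies that $\add P$ consists of all $Q\in\prj E$ with $\Hom_E(Q,M)=0$. This proves (i), and shows that a basic silting object is determined by $M$. Parts (ii) and (iii) follow by considering the pairs $(M,eE)$.
\end{proof}

Finally, let $u$ be a two-term silting complex over a left perfect ring $E$. By \cite[cor.\ 2.4]{IJY}, each $P\in\prj E$ lies in a triangle
\begin{equation}
\label{eq:triangle}
P\xrightarrow{\alpha}v^0\xrightarrow{\beta}v^1\xrightarrow{\xi}\Sigma P
\qquad\text{with }v^0,v^1\in\add u.
\end{equation}
Here $\alpha$ is a left $\add u$-approximation. After removing common summands we may assume that $\beta$ is radical.

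\section{Hereditary categories with two simple objects}
\label{sec:two}

In this section, $\sA$ is a hereditary abelian length category with exactly two simple objects $S$ and $S'$, where $S$ is projective and $S'$ is injective. No finiteness of morphism or extension groups is assumed.

The functor $\Ext^1$ is right exact in each variable, and each object has a subobject in $\add S$ with quotient in $\add S'$. The \emph{slope} of $Z\neq0$ is
\[
\mu(Z)=[Z:S]/\len Z.
\]
The hypotheses are self-dual, and passing to $\sA^{\mathrm{op}}$ replaces $\mu$ by $1-\mu$. For $A\in\sA$, the perpendicular category
\[
A^\perp=\{Z\mid\Hom(A,Z)=0=\Ext^1(A,Z)\}
\]
is closed under kernels, cokernels, and extensions \cite[prop.\ 1.1]{GL}. The same holds for the dually defined category ${}^\perp A$.

\begin{Lemma}
\label{lem:slope}
Let $A\neq0$ and let $L$ be a simple object of $A^\perp$. Assume that there is $\gamma<\mu(L)$ such that all non-zero quotients of $A$ have slope at most $\gamma$. Then $\Hom(Z,L)$ and $\Ext^1(Z,L)$ are finite dimensional over the division ring $\End L$ for all $Z\in\sA$. For $Z\neq0$, the number
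\[
\chi(Z)=\dim\Hom(Z,L)-\dim\Ext^1(Z,L)
\]
has the same sign as $\mu(Z)-\mu(A)$. Moreover, $\Ext^1(L,L)=0$.
\end{Lemma}

\begin{proof}
Put $\theta(Z)=[Z:S]-\gamma\len Z$. Then $\theta(L)>0$, $\theta(S)\leq1$, and $\theta\leq0$ on quotients of $A$.

Let $\eta:S\to L^r$ have components which are linearly independent over $\End L$. Choose $X\subseteq L^r$ maximal subject to $\Image\eta\subseteq X$ and $\theta(X)\leq1$. The image of a non-zero morphism $A\to L^r/X$ would enlarge $X$ without increasing $\theta$, so $\Hom(A,L^r/X)=0$. It follows that $X\in A^\perp$. If $X\neq L^r$, then some non-zero morphism $L^r\to L$ vanishes on $X$, because $L$ is simple in $A^\perp$. This contradicts linear independence. Hence $X=L^r$ and $r\leq1/\theta(L)$.

So $\Hom(S,L)$ is finite dimensional. It is non-zero since $\mu(L)>0$. Take an exact sequence $0\to S^a\to A\to S'^b\to0$. We have $b>0$ since $\mu(A)\leq\gamma<1$. Applying $\Hom(-,L)$ gives $\Hom(S',L)=0$ and $\Ext^1(S',L)^b\cong\Hom(S,L)^a$. The finiteness assertion follows by induction on the length of $Z$.

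Now $\chi$ is a linear form on $K_0(\sA)=\mathbb Z^2$ with $\chi(A)=0$ and $\chi(S)>0$, which determines its sign. Finally, $0<\chi(L)=1-\dim\Ext^1(L,L)$.
\end{proof}

\begin{Proposition}
\label{pro:two}
Let $U\in\sA$ satisfy $\Ext^1(U,U)=0$ and have two summands of different slopes. Then there are exact sequences
\[
0\to S\to U^0\to U^1\to0,\qquad 0\to U^{-1}\to V\to S'\to0
\]
with $U^{-1},U^0,U^1,V\in\add U$.
\end{Proposition}

\begin{proof}
By duality it is enough to find the first sequence. We proceed in three steps.

(a) Let $A$ be a non-zero subobject of $U$ of minimal slope $\mu_0$, and $C$ a non-zero quotient of $U$ of maximal slope $\mu_1$. Then $\mu_0<\mu_1$. Non-zero quotients of $A$ have slope at most $\mu_0$, and non-zero subobjects of $C$ have slope at least $\mu_1$. Hence $\Hom(A,C)=0$. Also $\Ext^1(A,C)=0$, as it is a quotient of $\Ext^1(U,U)$.

So $C\in A^\perp$. Let $L\subseteq C$ be a simple object of $A^\perp$. Lemma \ref{lem:slope} applies with $\gamma=\mu_0$. Since $\chi(C)>0$, there is a non-zero morphism $C\to L$, which is an epimorphism because $L$ is simple in $A^\perp$. Thus $L$ is a quotient of $U$, whence $\mu(L)=\mu_1$ and $\Ext^1(U,L)=0$.

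(b) The category ${}^\perp L$ contains $A$. Its non-zero objects have slope $\mu_0$, since $\chi$ vanishes on them. Let $L'$ be one of its simple objects. The dual of Lemma \ref{lem:slope}, applied to $L$ and $L'$, gives $\Ext^1(L',L')=0$ and $\Hom(L',Z)\neq0$ whenever $\mu(Z)<\mu_1$. So $L'$ is the only simple object of ${}^\perp L$, and ${}^\perp L=\add L'$.

(c) Suppose that $\Ext^1(Z,L)=0$, and let $\varphi:Z\to L^r$ be given by a basis of $\Hom(Z,L)$. The functor $\Hom(-,L)$ sends both $Z\to\Image\varphi$ and $\Image\varphi\to L^r$ to bijections. The functor $\Ext^1(-,L)$ vanishes on all subobjects of $Z$ and of $L^r$. The long exact sequences now show that $\Ker\varphi$ and $\Coker\varphi$ lie in ${}^\perp L=\add L'$.

For $Z=S$ we get an exact sequence $0\to S\to L^r\to L'^q\to0$ with $r>0$. It implies $\Ext^1(L,L')=0$. For $Z=U$, the morphism $\varphi$ is an epimorphism, since a cokernel of slope $\mu_0$ would force $\mu(\Image\varphi)>\mu_1$. It splits, so $U\in\add(L\oplus L')$. Both $L$ and $L'$ occur in $U$ because $U$ has summands of different slopes. Hence the sequence found for $S$ is as required.
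\end{proof}

\section{Bimodule problems and their reduction}
\label{sec:red}

In this section, $\fB=(B,\Omega,\delta)$ is a \emph{bimodule problem}, that is, a ring $B$, a $B$-bimodule $\Omega$, and a derivation $\delta:B\to\Omega$.

A \emph{connection} on $X\in\prj B$ is an additive map $\nabla:X\to X\otimes_B\Omega$ with $\nabla(xb)=\nabla(x)b+x\otimes\delta b$. Every $X$ has one, being a summand of a free module. The pairs $(X,\nabla)$ form an idempotent complete exact category $\Conn\fB$, whose conflations are the sequences which are exact as sequences of modules. The groups $\Hom(X,Y)$ and $\Ext^1(X,Y)$ are the kernel and the cokernel of
\begin{equation}
\label{eq:complex}
\Hom_B(X,Y)\to\Hom_B(X,Y\otimes_B\Omega),\qquad
\varphi\mapsto\nabla\varphi-(\varphi\otimes1)\nabla.
\end{equation}
In particular, $\Ext^1$ is right exact in each variable.

We write $U$ for the object $(B,\delta)$. For $X=Y=U$ the map \eqref{eq:complex} is $\delta$. Thus $\End U=\Ker\delta$, and $\Ext^1(U,U)=0$ if and only if $\delta$ is surjective.

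A \emph{reduction datum} consists of a locally nilpotent ideal $I\subseteq B$ and a subbimodule $\Omega'\subseteq\Omega$ containing $I\Omega+\Omega I+\delta I$. It gives two problems
\[
\overline\fB=(B/I,\ \Omega/\Omega',\ \delta),\qquad
\fB'=(B',\ \Omega',\ \delta),\quad\text{where }B'=\delta^{-1}(\Omega'),
\]
and an exact functor $F=-\otimes_BB/I:\Conn\fB\to\Conn\overline\fB$. Put $\overline U=FU$.

\begin{Lemma}
\label{lem:restrict}
\begin{itemize}
\item[(i)] $F$ is essentially surjective, and surjective on $\Ext^1$.
\smallskip
\item[(ii)] If $\delta$ is surjective, then $-\otimes_{B'}B$ is an equivalence of exact categories from $\Conn\fB'$ to the extension closed subcategory $F^{-1}(\add\overline U)$ of $\Conn\fB$.
\end{itemize}
\end{Lemma}

\begin{proof}
(i) Idempotent matrices lift modulo $I$, so projective modules lift. The connections on $X$ form a torsor under $\Hom_B(X,X\otimes\Omega)$. Both claims therefore follow from the surjectivity of $\Hom_B(X,Y\otimes\Omega)\to\Hom_B(X,Y\otimes\Omega/\Omega')$.

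(ii) For $X,Y\in\Conn\fB'$, the complex \eqref{eq:complex} is a subcomplex of the corresponding complex of the induced objects. The quotient complex is obtained by applying $\Hom_{B'}(X,Y\otimes_{B'}-)$ to the $B'$-bimodule isomorphism $\delta:B/B'\to\Omega/\Omega'$. So induction is bijective on $\Hom$ and on $\Ext^1$.

Since $\End\overline U=B'/I$, and projective modules lift modulo $I$, the objects of $\add\overline U$ are the pairs $(X\otimes_{B'}B/I,\ 1\otimes\delta)$ with $X\in\prj B'$. Hence $F$ sends induced objects into $\add\overline U$. Conversely, suppose that $FZ$ has this form. Since $I\subseteq\rad B$, we can identify the underlying module of $Z$ with $X\otimes_{B'}B$, compatibly with $F$. Then $\nabla X\subseteq X\otimes_{B'}\Omega'$, so $Z$ is induced.
\end{proof}

Adjoining a central variable $t$ with $\delta t=0$ gives the problem $\fB[t]=(B[t],\Omega[t],\delta)$. Its object $(B[t],\delta)$ is also denoted by $U$. A reduction datum for $\fB$ extends to one for $\fB[t]$, with associated problems $\overline\fB[t]$ and $\fB'[t]$. A subcategory of an exact category is \emph{thick} if it is closed under summands and contains all three terms of a conflation whenever it contains two of them.

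\begin{Definition}
Assume that $\delta$ is surjective. Let $\rk\fB$ be the rank of the subgroup of $K_0(\prj B)$ generated by the classes $[eB]$, for idempotents $e\in\Ker\delta$.
\begin{itemize}
\item[(i)] $\fB$ is \emph{tight} if $K_0(\Conn\fB[t])$ has rank at most $\rk\fB$.
\smallskip
\item[(ii)] $\fB$ is \emph{generating} if no proper thick subcategory of $\Conn\fB[t]$ contains $U$.
\smallskip
\item[(iii)] $\fB$ is \emph{tilting} if each $Z\in\Conn\fB[t]$ admits conflations $Z\to Y\to U^1$ and $U^{-1}\to U^0\to Y$ with $U^i\in\add U$.
\end{itemize}
\end{Definition}

\begin{Lemma}
\label{lem:step}
Assume that $\delta$ is surjective, and take a reduction datum for which $\overline\fB$ is tilting. If $\fB$ is tight, then so is $\fB'$. If $\fB'$ is generating, then so is $\fB$.
\end{Lemma}

\begin{proof}
Put $\sL=\Conn\fB[t]$ and consider the extension closed subcategories
\[
\sL'=F^{-1}(\add\overline U)\ \subseteq\ \sG=\{Z\in\sL\mid\Ext^1(\overline U,FZ)=0\}.
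\]
By Lemma \ref{lem:restrict}(ii) we have $\sL'\simeq\Conn\fB'[t]$. By Lemma \ref{lem:restrict}(i), a conflation which begins or ends with $FZ$ lifts to one which begins or ends with $Z$.

For $Z\in\sL$, take conflations $FZ\to\overline Y\to\overline U{}^1$ and $\overline U{}^{-1}\to\overline U{}^0\to\overline Y$ as in the definition of tilting. The first lifts to a conflation $Z\to Y\to Z^1$ with $Y,Z^1\in\sG$. If $Z\in\sG$, then the first conflation splits. The resulting deflation $\overline U{}^0\to FZ$ has as kernel an extension of $\overline U{}^1$ by $\overline U{}^{-1}$, which lies in $\add\overline U$. Lifting gives a conflation $Z^{-1}\to Z^0\to Z$ with $Z^{-1},Z^0\in\sL'$. So no proper thick subcategory of $\sL$ contains $\sL'$, which proves the second assertion.

For the first we use Quillen's resolution theorem \cite[\S4, cor.\ 1]{Q}. It says that the inclusion of an extension closed subcategory induces an isomorphism on $K_0$ if the subcategory is closed under kernels of deflations between its objects, and every object has a finite resolution by it. This applies to $\sL'\subseteq\sG$, since $F$ splits each conflation in $\sG$ which ends in $\sL'$. Its dual applies to $\sG\subseteq\sL$, since $\Ext^1$ is right exact. Hence $K_0(\sL')\cong K_0(\sL)$. Finally, $\rk\fB'\geq\rk\fB$, because the two problems have the same $\Ker\delta$ and $eB'\otimes_{B'}B=eB$.
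\end{proof}

Call $\fB$ \emph{bipartite} if $\Omega=(1-z)\Omega z$ for a central idempotent $z\in B$. Put $\theta=\delta z$. Comparing $\delta(bz)$ with $\delta(zb)$ gives $\delta b=\theta b-b\theta$. Replacing $\nabla$ by the map $x\mapsto\nabla x+x\otimes\theta$ therefore identifies connections on $X$ with $B$-linear maps
\begin{equation}
\label{eq:bipartite}
Xz\to X(1-z)\otimes_B\Omega.
\end{equation}
The modules $X(1-z)$ and $Xz$ have unique connections, and each object lies in a conflation $X(1-z)\to X\to Xz$.

\begin{Lemma}
\label{lem:bipartite}
Let $\fB$ be bipartite, with $B$ left perfect and $\delta$ surjective.
\begin{itemize}
\item[(i)] $K_0(\Conn\fB[t])\cong K_0(\prj B)$.
\smallskip
\item[(ii)] Suppose that for each $P\in\prj B$ there are conflations $P(1-z)\to U^0\to U^1$ and $U^{-1}\to V\to Pz$ in $\Conn\fB$ with $U^i,V\in\add U$. Then $\fB$ is tilting.
\end{itemize}
\end{Lemma}

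\begin{proof}
The ideal $(\rad B)[t]$ is locally nilpotent, and $(B/\rad B)[t]$ is a product of matrix rings over principal ideal domains. So each module in $\prj B[t]$ has the form $P[t]$ with $P\in\prj B$, and each $Z\in\Conn\fB[t]$ is an extension of $Pz[t]$ by $P(1-z)[t]$. This gives (i).

For (ii), extend the given conflations to $\fB[t]$. Pushing out along $P(1-z)[t]\to U^0$ gives conflations $Z\to Y\to U^1$ and $U^0\to Y\to Pz[t]$. Pulling back the latter along $V\to Pz[t]$ gives conflations $U^{-1}\to Y'\to Y$ and $U^0\to Y'\to V$. The last one splits, so $Y'\in\add U$.
\end{proof}

For the rest of the section, $B$ is left perfect with radical $J$. Let $z_1,\dots,z_n$ be the primitive central idempotents of $\Delta=B/J$, and put
\[
\Theta=\Omega/(J\Omega+\Omega J+\delta J).
\]
By the Leibniz rule this is a $\Delta$-bimodule, and $\delta$ induces a derivation $\Delta\to\Theta$.

\begin{Lemma}
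\label{lem:loops}
If $\fB$ is tight, then $z_i\Theta z_i=0$ for all $i$.
\end{Lemma}

\begin{proof}
Suppose not. Then there are a primitive idempotent $e\in\Delta$ and $0\neq\theta\in e\Theta e$. The Laurent series ring $\widehat\Delta=\Delta((t^{-1}))$ is semisimple with $n$ simple modules. Let $\delta$ act on coefficients. Then the connections for $(\widehat\Delta,\Theta((t^{-1})),\delta)$ form an abelian length category, in which each connection on a simple module is a simple object.

On $e\widehat\Delta$ consider the connections $\nabla_0x=e\delta x$ and $\nabla_1x=e\delta x+t\theta x$. A morphism from $\nabla_1$ to $\nabla_0$ is left multiplication by some $g\in e\widehat\Delta e$. Evaluating at $e$ and using $e\delta(e)e=0$ gives
\[
e\delta(g)e=tg\theta.
\]
If $g\neq0$ has degree $d$ in $t$, then the left side has degree at most $d$. The right side has degree $d+1$, since $e\Delta e$ is a division ring. So $g=0$.

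We have found $n+1$ non-isomorphic simple objects which are defined over $\Delta[t]$. By Lemma \ref{lem:restrict}(i) they lie in the image of an exact functor from $\Conn\fB[t]$. Hence $K_0(\Conn\fB[t])$ has rank at least $n+1$, whereas $\rk\fB\leq n$.
\end{proof}

\begin{Proposition}
\label{pro:main}
Let $\fB$ be tight, with $B$ left perfect and $\Omega J^m=0$ for some $m\geq0$. Then $\fB$ is generating.
\end{Proposition}

\begin{proof}
Let $\ell(B)$ be the length of the module $\Delta$. We use induction on $(\ell(B),m)$, ordered lexicographically. If $\Omega=0$, then $\Conn\fB[t]=\add U$. Otherwise, by Lemma \ref{lem:step}, it suffices to find a reduction datum such that $\overline\fB$ is tilting and the induction hypothesis applies to $\fB'$.

(a) Suppose that $\Theta\neq0$. By Lemma \ref{lem:loops} we have $z_i\Theta z_j\neq0$ for some $i\neq j$. Let $I=J$, and let $\Omega'$ be the kernel of $\Omega\to z_i\Theta z_j$. Then $\overline\fB=(\Delta,z_i\Theta z_j,\delta)$ is bipartite with $z=z_j$.

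By \eqref{eq:bipartite}, the category $\Conn\overline\fB$ is the product of a category $\sA$ as in Section \ref{sec:two} and a semisimple category contained in $\add\overline U$. The simple objects $S$ and $S'$ of $\sA$ belong to $z_i$ and $z_j$, and $\Ext^1(S',S)\neq0$. Since $K_0(\Conn\fB[t])$ maps onto $K_0(\prj B)$, tightness gives $\rk\fB=n$. So the component of $\overline U$ in $\sA$ has summands of two different slopes. Proposition \ref{pro:two} and Lemma \ref{lem:bipartite}(ii) show that $\overline\fB$ is tilting.

The ring $B'/J=\End\overline U$ is semiprimary, as $\overline U$ has finite length. Hence a power of $\rad B'$ lies in $J$. So $B'$ is left perfect, and a power of $\rad B'$ annihilates $\Omega'$ from the right. The object $\overline U$ has length $\ell(B)$ and is a sum of $\ell(B')$ indecomposables. It is not semisimple, since $\Ext^1(\overline U,\overline U)=0$ and $\Ext^1(S',S)\neq0$. Thus $\ell(B')<\ell(B)$.

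(b) Suppose that $\Theta=0$. By the Leibniz rule, $\Omega J+\delta J$ is a left submodule of $\Omega$. The quotient $X$ satisfies $JX=X$, so
\[
\Omega=\Omega J+\delta J.
\]
Let $I=0$ and $\Omega'=\Omega J$. A connection for $\overline\fB[t]$ on a free module has the form $\nabla x=\delta x+\omega x$, with $\omega$ a matrix over $(\Omega/\Omega J)[t]$. Write $\omega=\delta g$ with $g$ a matrix over $J[t]$. Then $\nabla(1-g)=-\omega g=0$, so the columns of $1-g$ form a basis on which $\nabla$ vanishes. Every object is a summand of one with a free underlying module. Hence $\Conn\overline\fB[t]=\add\overline U$, and $\overline\fB$ is tilting.

The displayed equation also gives $B=B'+J$. So $\rad B'=B'\cap J$, the ring $B'$ is left perfect, $\ell(B')=\ell(B)$, and $\Omega'(\rad B')^{m-1}=0$.
\end{proof}

\section{The perfect case}

In this section, $E$ is a semiperfect ring with radical $J$ and $n$ simple modules.

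A two-term complex $u=(f:Q_1\to Q_0)$ defines a bimodule problem $\fA=(A,\Omega,\delta)$, where
\begin{equation}
\label{eq:problem}
\begin{gathered}
A=\End_E(Q_0)\times\End_E(Q_1),\qquad\Omega=\Hom_E(Q_1,Q_0),\\
\delta(a_0,a_1)=fa_1-a_0f.
\end{gathered}
\end{equation}
It is bipartite with $z=(0,1)$, and $\delta$ is surjective if and only if $u$ is presilting. By \eqref{eq:bipartite}, $\Conn\fA$ is the category of complexes $X_1\to X_0$ with $X_i\in\add Q_i$, with chain maps and degreewise split conflations. Under this identification $U$ is $u$, and $\Ext^1(X,Y)$ is the group of morphisms $X\to\Sigma Y$ in $\Kb(\prj E)$.

\begin{Theorem}
\label{thm:perfect}
Let $E$ be left or right perfect. Then each two-term presilting complex $u$ with $\rk u=n$ is silting.
\end{Theorem}

\begin{proof}
We may assume that $E$ is left perfect and that $u$ is minimal. Since $\rk u=n$, each indecomposable projective module occurs in $Q_0$ or $Q_1$, and by \eqref{eq:rigid} it does not occur in both. If $J=0$, then $f=0$ and the assertion is clear.

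Suppose that $u$ is not silting. The relation $E\in\thick u$ is witnessed by finitely many matrices satisfying finitely many equations, and likewise over any factor ring. So the set of ideals $I\subseteq J$ for which $u\otimes_EE/I$ is not silting is closed under unions of chains. Factor out a maximal such ideal. The hypotheses are preserved, so $J\neq0$, and now $u$ becomes silting modulo each non-zero ideal contained in $J$.

By left T-nilpotence, the ideal $N=\{x\in J\mid xJ=0\}$ is non-zero. Consider the reduction datum for $\fA$ given by
\[
I=\Hom_E(Q_0,Q_0N)\times\Hom_E(Q_1,Q_1N),\qquad\Omega'=\Hom_E(Q_1,Q_0N).
\]
Then $\overline\fA$ is the problem of the silting complex $\overline u=u\otimes_EE/N$.

We claim that $\overline\fA$ is tilting. For $P\in\add\overline Q_0$, the morphism $\xi$ in \eqref{eq:triangle} defines a conflation $P\to Y\to v^1$ with $Y$ homotopy equivalent to $v^0$. All objects of $\Conn\overline\fA$ are minimal complexes, so $Y\in\add\overline U$. For $P\in\add\overline Q_1$, the rotated triangle gives in the same way a conflation $v^0\to v^1\to\Sigma P$. The claim follows from Lemma \ref{lem:bipartite}(ii).

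By Lemma \ref{lem:bipartite}(i), the rank of $K_0(\Conn\fA[t])$ is $\#Q_0+\#Q_1=n$. The projections onto the summands of $u$ show that $\rk\fA\geq\rk u=n$. So $\fA$ is tight, and by Lemma \ref{lem:step} so is $\fA'=(A',\Omega',\delta)$.

The ring $A'$ is the kernel of the derivation $A\to\Omega/\Omega'$. By Lemma \ref{lem:First} it is left perfect, and a power of its radical lies in $\rad A$. Also $\Omega'\rad A=0$, since $NJ=0$. Proposition \ref{pro:main} shows that $\fA'$ is generating. By Lemma \ref{lem:step}, so is $\fA$.

The objects of $\Conn\fA[t]$ whose specialisation at $t=0$ lies in $\thick u\subseteq\Kb(\prj E)$ form a thick subcategory containing $U$. Hence $Q_0$ and $\Sigma Q_1$ lie in $\thick u$. So $u$ is silting, a contradiction.
\end{proof}

\section{The complete case}

In this section, $E$ is a ring with $\mod E$ Krull--Schmidt, with radical $J$ and $n$ simple modules. We fix a minimal two-term presilting complex $u=(f:Q_1\to Q_0)$ with $\rk u=n$.

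By Theorem \ref{thm:perfect}, the complex $u_N=u\otimes_EE/J^N$ is silting for each $N\geq1$. In the notation of \eqref{eq:problem}, let $A^{(m)}\subseteq A$ and $\Omega^{(m)}\subseteq\Omega$ consist of the maps which vanish modulo $J^m$. The first lemma is an estimate which is uniform in $N$.

\begin{Lemma}
\label{lem:uniform}
There is $d\geq1$ such that $\Omega^{(md)}\subseteq\delta A^{(m)}+\Omega^{(N)}$ for all $m,N\geq1$.
\end{Lemma}

\begin{proof}
Fix $N$ and use bars for reduction modulo $J^N$. Take the triangle \eqref{eq:triangle} for $u_N$ and $P=\overline E$, with $\beta$ radical.

Let $\gamma:v^0\to v^1$ be any morphism. Since $\xi\gamma\alpha=0$ and $\alpha$ is a left approximation, $\gamma\alpha=\beta\varphi\alpha$ for some $\varphi$. Then $\gamma=\beta\varphi+\psi\beta$ for some $\psi$, so $\gamma$ is radical. Hence $v^0$ and $v^1$ have no common indecomposable summand. Their multiplicities can therefore be read off from the expansion of $[\overline E]$ in the basis given by the summands of $u_N$. The classes of these summands lie in a finite set independent of $N$. So there is $r$, independent of $N$, such that $v^0$ is a summand of $u_N^r$.

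Let $\ell$ be the length of $(Q_0\oplus Q_1)\otimes_EE/J$, and let $\Gamma$ be the ring of chain endomorphisms of $u_N$. By Lemma \ref{lem:First} its radical $\mathfrak r$ is nilpotent. Hence $\mathfrak a=\mathfrak r^\ell$ maps $\overline Q_i$ into $\overline Q_iJ$. Also $\Gamma/\mathfrak r$ has length at most $\ell$.

The left $\Gamma$-module $H=\Coker\overline f=\Hom(\overline E,u_N)$ is generated by $r$ elements, so $H/\mathfrak rH$ has length at most $r\ell$. The ideal $J$ acts nilpotently on it by $\Gamma$-endomorphisms. Thus $HJ^{r\ell}\subseteq\mathfrak rH$, and $HJ^{r\ell^2}\subseteq\mathfrak aH$. With $d=r\ell^2+1$ we get the case $m=1$ of
\[
\overline Q_0J^{md}\subseteq\mathfrak a^m\overline Q_0+\overline f(\overline Q_1J^m).
\]
The general case follows by induction, since $\mathfrak a$ commutes with $\overline f$. As $\overline Q_1$ is finitely generated projective, we obtain
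\[
\overline\Omega{}^{(md)}\subseteq\mathfrak a^m\overline\Omega+\overline f\Hom(\overline Q_1,\overline Q_1J^m).
\]
The second term lies in $\delta\overline A{}^{(m)}$. So does the first, because $\delta$ vanishes on $\Gamma$ and hence $\mathfrak a^m\overline\Omega=\mathfrak a^m\delta\overline A=\delta(\mathfrak a^m\overline A)$.
\end{proof}

\begin{Lemma}
\label{lem:lift}
If the indecomposable summands of $u$ remain indecomposable modulo $J^N$ for some $N$, then $u$ is silting.
\end{Lemma}

\begin{proof}
By hypothesis, the triangle \eqref{eq:triangle} for $u_N$ and $\overline E=E/J^N$ has the form
\[
\overline E\xrightarrow{\overline\alpha}\overline v{}^0\xrightarrow{\beta}\overline v{}^1\xrightarrow{\overline\xi}\Sigma\overline E
\]
with $v^0,v^1\in\add u$ and $\beta$ radical. The morphisms $\overline\alpha$ and $\overline\xi$ are each given by a single map of projective modules, subject to no condition. So they lift to $\alpha:E\to v^0$ and $\xi:v^1\to\Sigma E$.

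Form a triangle $E\xrightarrow{\alpha}v^0\to w\xrightarrow{\zeta}\Sigma E$. Since $\Hom(v^1,\Sigma v^0)=0$, we have $\xi=\zeta\varphi$ for some $\varphi:v^1\to w$. Identify $\overline w$ with $\overline v{}^1$ so that $\overline\zeta=\overline\xi$. Then $\overline\varphi-1$ factors through $\beta$, so $\overline\varphi$ is invertible. By Nakayama's lemma, applied to a minimal complex representing its cone, $\varphi$ is invertible. Hence $E\in\thick u$.
\end{proof}

\begin{Theorem}
\label{thm:complete}
Let $E$ be complete. Then each two-term presilting complex $u$ with $\rk u=n$ is silting.
\end{Theorem}

\begin{proof}
Let $h\in\Omega^{(d)}$. Lemma \ref{lem:uniform} gives, recursively, elements $a_m\in A^{(m)}$ with $h-\delta(a_1+\dots+a_m)\in\Omega^{((m+1)d)}$. The series $\sum a_m$ converges, so $\Omega^{(d)}\subseteq\delta A^{(1)}$.

A chain endomorphism of $u_d$ lifts to some $a\in A$ with $\delta a\in\Omega^{(d)}$. Subtracting an element of $A^{(1)}$ makes $\delta a=0$. So each chain endomorphism of $u_d$ agrees modulo $J$ with a chain endomorphism of $u$, and the same holds for summands of $u$.

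An indecomposable summand of $u$ is either a shifted indecomposable projective module or the minimal presentation of a module with local endomorphism ring. In both cases its ring of chain endomorphisms is local. By the previous paragraph, its reduction modulo $J^d$ has no non-trivial idempotent endomorphism. Now apply Lemma \ref{lem:lift}.
\end{proof}

\section{The rank and the number of summands}

In this section, $E$ is an algebra over a commutative ring $k$, with $\mod E$ Krull--Schmidt, with radical $J$ and $n$ simple modules. Unadorned tensor products are over $k$.

Over a finite dimensional algebra, presilting complexes have open orbits; see \cite{DK,DF}. The next lemma is a substitute for this fact. It is proved by successive changes of basis, a device also used in \cite{FHY}.

Let $R$ be the localisation of $k[t]$ at the multiplicative set generated by $1+tk[t]$ and $1+(1-t)k[t]$. These polynomials are non-zero modulo each maximal ideal of $k$, so $R$ is faithfully flat over $k$.

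\begin{Lemma}
\label{lem:open}
Assume that $E/I$ is a finitely generated $k$-module for a left T-nilpotent ideal $I$. Let $f_0,f_1:Q_1\to Q_0$ be two-term complexes. If $f_i$ is presilting, then $(1-t)f_0+tf_1$ is isomorphic to $f_i$ over $E\otimes R$.
\end{Lemma}

\begin{proof}
By symmetry, assume that $f=f_0$ is presilting. Let $O$ be the localisation of $k[t]$ at $1+tk[t]$, so that $t\in\rad O$. We show that $f+th\cong f$ over $E\otimes O$ for each $h\in\Hom_E(Q_1,Q_0)\otimes O$.

Put $A_i=\End_E(Q_i)\otimes O$ and $I_i=\Hom_E(Q_i,Q_iI)\otimes O$. Then $I_i$ is left T-nilpotent and $A_i/I_i$ is a finitely generated $O$-module. Hence $1+tA_i$ consists of units. Choose $e_1=1,e_2,\dots,e_r\in A_1$ which generate $A_1/I_1$ over $O$. By \eqref{eq:rigid} we can write
\[
he_i=a_if+fb_i,\qquad b_i=\sum_j\lambda_{ij}e_j+c_i,
\]
with $a_i\in A_0$, $b_i\in A_1$, $\lambda_{ij}\in O$, and $c_i\in I_1$.

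Let $(\nu_i)$ be the first row of the inverse of the matrix $1+t(\lambda_{ij})$. Put $a=\sum\nu_ia_i$, $b=\sum\nu_ib_i$, and $c=\sum\nu_ic_i$. Then $af+(f+th)b=h+thc$, whence
\[
(1+ta)^{-1}(f+th)(1-tb)=f+th',\qquad h'=-t(1+ta)^{-1}hc.
\]
Repeating this step $m$ times replaces $h$ by an element of $A_0hc^{(1)}\cdots c^{(m)}$, for a sequence $c^{(1)},c^{(2)},\dots$ in $I_1$. For large $m$ this element is zero.
\end{proof}

\begin{Theorem}
\label{thm:count}
Assume condition {\rm(a)} or {\rm(b)} of Theorem \ref{thm:B}, and let $u$ be a two-term presilting complex. Then $\rk u=\#u$, and $u$ is silting if and only if $\#u=n$.
\end{Theorem}

\begin{proof}
We must show that $\rk u=\#u$, and that $\rk u=n$ implies that $u$ is silting.

(a) We may assume that $I$ is left T-nilpotent. Suppose that $v,w\in\add u$ have the same class. After adding contractible complexes, they have the same terms. So $v\otimes R\cong w\otimes R$ by Lemma \ref{lem:open}.

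Morphism groups in $\Kb(\prj E)$ commute with flat base change. Hence the quotient of $\End v$ by the morphisms factoring through $\add w$ vanishes after tensoring with $R$, and so is zero. Thus $v\in\add w$, and symmetrically $w\in\add v$. A non-trivial linear relation among the classes of the indecomposable summands of $u$ would contradict this. So $\rk u=\#u$.

Now let $\rk u=n$. Then $m[E]=[v]-[w]$ for some $m\geq1$ and $v,w\in\add u$. After adding contractible complexes, we have $v=(f_0:Q\to E^m\oplus Q')$ and $w=(f_1:Q\to Q')$. Let $p:E^m\oplus Q'\to Q'$ be the projection, and put
\[
f_t=(1-t)f_0+t\begin{pmatrix}0\\f_1\end{pmatrix}.
\]
Lemma \ref{lem:open} gives $f_t\cong v\otimes R$ and $pf_t\cong w\otimes R$. The kernel of the evident epimorphism of complexes $f_t\to pf_t$ is $E^m\otimes R$. So $E\otimes R\in\thick(u\otimes R)$.

If a complex $X$ in the derived category of $E$ satisfies $\Hom(u,\Sigma^iX)=0$ for all $i$, then $X\otimes R$ is acyclic by flat base change. Hence $X$ is acyclic. So $u$ is a compact generator, and $\thick u=\Kb(\prj E)$ by \cite[lem.\ 2.2]{N}.

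(b) By Theorem \ref{thm:complete}, only $\rk u=\#u$ needs proof. Each $E/J^N$ has finite length over $k$, because $J^m/J^{m+1}$ is a quotient of a tensor power of $J/J^2$.

Let $v,w$ be minimal indecomposable summands of $u$. The group of chain maps $v\to w$ is the inverse limit of the groups of chain maps $v_N\to w_N$, which have finite length over $k$. By the Mittag-Leffler property, for large $N$ each chain map $v_N\to w_N$ agrees modulo $J$ with a chain map $v\to w$. Invertibility is detected modulo $J$. So for large $N$ the non-isomorphic indecomposable summands of $u$ remain indecomposable and non-isomorphic over $E/J^N$. Their classes are linearly independent by (a).
\end{proof}

We end with the two examples of Theorem \ref{thm:C}. In both, $E$ is a triangular matrix ring with diagonal idempotents $e_1,e_2$. The first uses the phenomenon, found by Cozzens \cite{C} and Osofsky \cite{O}, that simple modules over twisted polynomial rings can have no extensions. The passage from such rings to bimodules goes back to Ringel \cite{R}.

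\begin{Example}
\label{ex:artinian}
Let $K$ be an algebraic extension of $\mathbb F_3(x_1,x_2,\dots)$ which is maximal subject to no $x_i/x_j$ with $i\neq j$ being a square. An extension of odd degree creates no new square roots, so $K$ has no proper extension of odd degree. Hence each cubic polynomial over $K$ has a root, and in particular $K$ is perfect.

Let $V=K^2$ with the bimodule structure $\lambda(v,w)\mu=(\lambda v\mu,\lambda w\mu^3)$. It has dimension $2$ on both sides, so
\[
E=\begin{pmatrix}K&V\\0&K\end{pmatrix}
\]
is hereditary and artinian on both sides. For $a\in K^\times$, let $u_a:e_2E\to e_1E$ be left multiplication by $(1,a)\in V$. The groups $\Hom(u_a,u_b)$ and $\Hom(u_a,\Sigma u_b)$ are the kernel and the cokernel of
\[
K^2\to V,\qquad(\lambda,\mu)\mapsto(\lambda-\mu,\ \lambda a-b\mu^3).
\]
This map is surjective since cubics have roots. Its kernel is $\mathbb F_3$ if $a=b$, and zero if $a/b$ is not a square.

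So $u_{x_1}\oplus\dots\oplus u_{x_m}$ is a basic presilting complex with $m$ summands and rank $1$, for each $m\geq1$. For $m=2$ its cokernel is a support $\tau$-tilting module, with $e=0$. This module does not come from a silting complex, because $u_{x_1}$ and $u_{x_2}$ have the same class.
\end{Example}

\begin{Example}
\label{ex:nil}
Let $k=\mathbb F_2$. Start with $C=k[\varepsilon]/(\varepsilon^2)$, the unit $w=1+\varepsilon$, and the subalgebras $D=D'=k$. Then $w^2=1$, each element of $\rad C$ has square zero, and
\begin{equation}
\label{eq:intersections}
D\cap D'=k,\qquad D\cap wD'=0.
\end{equation}
Suppose that $v\in\{1,w\}$ and that $c\in\rad C$ does not lie in $D+vD'$. Put
\[
C_+=C[y]/(y^2),\qquad D_+=D+D(c+vy),\qquad D'_+=D'+D'y.
\]
Radical elements of $C_+$ again have square zero. So $D_+$ and $D'_+$ are subalgebras, and $c\in D_++vD'_+$.

We check that \eqref{eq:intersections} is preserved. Let $v'\in\{1,w\}$ and
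\[
d_0+d_1(c+vy)=v'(d'_0+d'_1y)\qquad\text{with }d_i\in D,\ d'_i\in D'.
\]
Then $d_1v=v'd'_1$ and $d_0+d_1c=v'd'_0$. If $v'\neq v$, then $d_1=0$. If $v'=v$, then $d_1\in k$, and $d_1=0$ by the choice of $c$. Hence $D_+\cap v'D'_+=D\cap v'D'$.

Iterate countably often, so that every pair $(v,c)$ which arises is eventually treated, and take unions. We obtain local algebras $D,D'\subseteq C$ with residue field $k$ which satisfy \eqref{eq:intersections} and $C=D+D'=D+wD'$. The algebra
\[
E=\begin{pmatrix}D&C\\0&D'\end{pmatrix}
\]
has locally nilpotent radical and $E/\rad E\cong k\times k$. The ring of chain endomorphisms of an object of $\Kb(\prj E)$ is finite modulo a nil ideal, hence semiperfect. So $\Kb(\prj E)$ is Krull--Schmidt.

For $v\in\{1,w\}$, let $u_v:e_2E\to e_1E$ be left multiplication by $v\in C$. Then
\[
\Hom(u_v,\Sigma u_{v'})=C/(Dv+v'D')=0,\qquad\Hom(u_v,u_{v'})\cong D\cap vv'D'.
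\]
So $u_1\oplus u_w$ is a basic presilting complex with two summands of the same class. As in Example \ref{ex:artinian}, its cokernel is a support $\tau$-tilting module which does not come from a silting complex.
\end{Example}

\begin{thebibliography}{99}

\bibitem{AIR} T.\ Adachi, O.\ Iyama, and I.\ Reiten, {\it $\tau$-tilting theory}, Compos.\ Math.\ {\bf 150} (2014), 415--452.

\bibitem{AI} T.\ Aihara and O.\ Iyama, {\it Silting mutation in triangulated categories}, J.\ London Math.\ Soc.\ (2) {\bf 85} (2012), 633--668.

\bibitem{AF} F.\ W.\ Anderson and K.\ R.\ Fuller, ``Rings and categories of modules'', Grad.\ Texts in Math., Vol.\ 13, Springer, New York, 1974.

\bibitem{C} J.\ H.\ Cozzens, {\it Homological properties of the ring of differential polynomials}, Bull.\ Amer.\ Math.\ Soc.\ {\bf 76} (1970), 75--79.

\bibitem{CB} W.\ W.\ Crawley-Boevey, {\it Matrix problems and Drozd's theorem}, Banach Center Publ.\ {\bf 26}, part 1 (1990), 199--222.

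\bibitem{DK} R.\ Dehy and B.\ Keller, {\it On the combinatorics of rigid objects in 2-Calabi--Yau categories}, Int.\ Math.\ Res.\ Not.\ (2008), rnn029.

\bibitem{DF} H.\ Derksen and J.\ Fei, {\it General presentations of algebras}, Adv.\ Math.\ {\bf 278} (2015), 210--237.

\bibitem{D} Yu.\ A.\ Drozd, {\it Tame and wild matrix problems}, Lecture Notes in Math., Vol.\ 832, Springer, Berlin, 1980, 242--258.

\bibitem{FHY} J.\ Fei, M.\ Haerizadeh, and T.\ Yurikusa, {\it Finite determinacy for two-term complexes over completed basic algebras}, preprint (2026). {\tt arXiv:2612.06818}.

\bibitem{F} U.\ A.\ First, {\it Semi-invariant subrings}, J.\ Algebra {\bf 378} (2013), 103--132. {\tt arXiv:1212.2124}.

\bibitem{GL} W.\ Geigle and H.\ Lenzing, {\it Perpendicular categories with applications to representations and sheaves}, J.\ Algebra {\bf 144} (1991), 273--343.

\bibitem{IJY} O.\ Iyama, P.\ J{\o}rgensen, and D.\ Yang, {\it Intermediate co-t-structures, two-term silting objects, $\tau$-tilting modules, and torsion classes}, Algebra Number Theory {\bf 8} (2014), 2413--2431. {\tt arXiv:1311.4891}.

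\bibitem{N} A.\ Neeman, {\it The connection between the $K$-theory localization theorem of Thomason, Trobaugh and Yao and the smashing subcategories of Bousfield and Ravenel}, Ann.\ Sci.\ \'Ecole Norm.\ Sup.\ (4) {\bf 25} (1992), 547--566.

\bibitem{O} B.\ L.\ Osofsky, {\it On twisted polynomial rings}, J.\ Algebra {\bf 18} (1971), 597--607.

\bibitem{PZ} J.\ Pan and B.\ Zhu, {\it Silting interval reduction and 0-Auslander extriangulated categories}, preprint (2024). {\tt arXiv:2401.13513}.

\bibitem{Q} D.\ Quillen, {\it Higher algebraic $K$-theory I}, Lecture Notes in Math., Vol.\ 341, Springer, Berlin, 1973, 85--147.

\bibitem{R} C.\ M.\ Ringel, {\it Representations of $K$-species and bimodules}, J.\ Algebra {\bf 41} (1976), 269--302.

\bibitem{WZ} J.\ Wei and Y.\ Zhou, {\it AIR tilting subcategories of extended hearts}, preprint (2025). {\tt arXiv:2512.13218}.

\bibitem{Z} Y.\ Zhou, {\it Tilting theory for extended module categories}, preprint (2024). {\tt arXiv:2411.15473}.

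\end{thebibliography}
\end{document}
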